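\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\yes}{\ensuremath{\mathsf{YES}}}
\newcommand{\no}{\ensuremath{\mathsf{NO}}}
\newcommand{\yesdist}{\ensuremath{\mathcal{D}_{\yes}}}
\newcommand{\nodist}{\ensuremath{\mathcal{D}_{\no}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof That Beating Two-Thirds for Matching Size\\ Takes Super-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, Roghani, and Rubinstein proved that a $(\frac23+\Omega(1))$-approximation of the maximum matching size needs $n^{1.2-o(1)}$ adjacency list queries, even in bipartite graphs with a matching of size $\Theta(n)$. Their proof follows the hidden vertex types of a random graph through an adaptive exploration, and most of its length goes into controlling the resulting dependencies.

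We give a short, self-contained proof. We encode the types as independent bits on a random graph that is itself independent of them. Correlation decay then becomes a computation of the parity of one path, and adaptivity is handled by a product formula. The argument tolerates cycles in the explored graph, so it also improves the bound to $\Omega(n^{4/3})$.
\end{abstract}

\section{Introduction}

How much of an $n$-vertex graph $G$ must be read in order to estimate the size $\mu(G)$ of its maximum matching? We consider this question in the \emph{adjacency list} model, where a query $(w,i)$ returns the $i$-th neighbor of $w$, or reports that there is none.

\subsection{Known Bounds}

Parnas and Ron \cite{PR07} showed that every constant approximation takes $\Omega(n)$ queries, and Behnezhad \cite{Beh21} gave an almost $1/2$-approximation in $\widetilde O(n)$ time. The first super-linear lower bound is the main theorem of Behnezhad, Roghani, and Rubinstein \cite[Theorem 1.1]{BRR23}: for fixed $\alpha>0$, a $(2/3+\alpha)$-approximation takes $n^{1.2-o(1)}$ queries, even in bipartite graphs with $\mu(G)=\Theta(n)$. Their paper also gives algorithms, which we do not revisit.

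Later lower bounds address other regimes. The results of \cite{BRR23b,BRR24} concern additive error $\epsilon n$ for small $\epsilon$, and the latter reaches $\Omega(n^{2-\delta})$ queries for $\epsilon=\epsilon(\delta)$. An analogue for adjacency matrix queries is proved in \cite{ABRR25}. Shah \cite{Sha26} rules out much coarser approximations for non-adaptive algorithms on multigraphs. For adaptive algorithms at the ratio $2/3$, we know of no earlier proof other than that of \cite{BRR23}, and of no larger exponent.

\subsection{Our Results}

We give an elementary proof of the following strengthening of the lower bound of \cite{BRR23}.

\begin{theorem}\label{thm:lb}
Fix $\alpha\in(0,1/3]$ and let $n$ be sufficiently large. A randomized algorithm that returns a $(2/3+\alpha)$-approximation of $\mu(G)$ with probability at least $0.51$ must make $\Omega(\alpha^3n^{4/3})$ adjacency list queries. This is so even if $G$ is promised to be a simple bipartite graph with $\mu(G)\ge n/4$.
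\end{theorem}

The whole proof is in Section~\ref{sec:lb}. It relies on no outside result beyond the inequalities of Markov and Chebyshev.

\subsection{Further Related Works}

Several of our ingredients are borrowed. From \cite{BRR23} we take the four kinds of vertices $A,B,S,T$, the plan of hiding one matching among many, the use of correlation decay, and the separate treatment of heavily queried lists. Padding the lists with dummy vertices goes back to \cite{PR07}. Our noisy nodes play the role of the $B$--$B$ edges of \cite{BRR23} and of the delusive vertices of \cite{BRR23b}.

Parity labels on a union of random matchings appear in the bipartiteness lower bound of Goldreich and Ron \cite{GR02}. Turning edge labels into a graph by doubling each node is the standard $2$-lift \cite{BL06}; see \cite{Yos26} for a recent use in testing lower bounds. Comparing two distributions one transcript at a time is known in cryptography as Patarin's H-coefficient technique \cite{Pat08}. Our contribution is a hard instance for matching to which these tools apply directly, and its analysis.

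\section{Our Techniques}\label{sec:techniques}

\paragraph{The instance of \cite{BRR23}:} There are three sets $A,B,S$ of about equal size, and $B$ is matched to $S$. A random graph of degree about $d$ lies on $A\cup B$. It has no edge inside $A$ in the \no{} case, and it contains a perfect matching of $A$ in the \yes{} case. The two matching sizes are therefore in ratio about $2:3$. A small set $T$ of dummy vertices pads each list to length $\Omega(n)$. As a result, finding an edge of the random graph costs about $n/d$ queries, while finding the list entry that tells whether a vertex is in $A$ or $B$ costs about $n$.

In this instance the random graph depends on the hidden types. The analysis in \cite{BRR23} uses a switching argument to show that the explored graph is a forest, approximate recurrences for the types along its paths, an induction on the posterior probabilities of $A$--$A$ edges, and a hybrid argument over the levels of the forest. We need none of these steps.

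\paragraph{Separating the graph from the types:} We draw a random $d$-regular graph $H$ in the same way in both cases. Each node $u$ of $H$ becomes two vertices, one in $A$ and one in $B$, and a random bit $x_u$ says which is which. Each edge $uv$ becomes two edges, and a bit $y_{uv}$ says how they are wired. An $A$--$A$ edge appears exactly when the equation $y_{uv}=x_u+x_v$ fails modulo $2$. In the \yes{} case we make it fail on one of the $d$ perfect matchings that form $H$.

Without a further change this instance is easy: walk for $d$ steps, add up the $y$-bits, and compare with the $x$-bits of the two ends. We therefore pick a hidden $\epsilon$ fraction of \emph{noisy} nodes and randomize the $y$-bits around them.

\paragraph{Short paths miss, long paths forget:} A path of length $\ell$ meets the special matching with probability at most $\ell/d$. Its interior avoids the noise with probability $(1-\epsilon)^{\ell-1}$. The product is at most $1/(\epsilon d)$ for every $\ell$.

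With $O(qn)$ queries, an algorithm learns $O(q)$ of the $x$-bits and $O(qd)$ edges of $H$. If $H$ has $\Theta(d^3)$ nodes and $q\ll d$, these edges form a forest with $O(q)$ extra edges. Dangling trees carry no information, and the rest splits into $O(q)$ paths. So the algorithm has advantage $O(q/d)$, and needs $\Omega(nd)=\Omega(n^{4/3})$ queries.

\section{Preliminaries}\label{sec:prelim}

An estimate $\widetilde\mu$ is a $\gamma$-approximation if $\gamma\mu(G)\le\widetilde\mu\le\mu(G)$. All sums of bits are taken modulo $2$. We identify a graph with its edge set, so $|F|$ is the number of edges of $F$. We write $x_W$ for $(x_u)_{u\in W}$ and $y_F$ for $(y_e)_{e\in F}$. The input graph $G$ has \emph{vertices}, and the auxiliary graph $H$ has \emph{nodes}.

\section{The Lower Bound}\label{sec:lb}

We first define two input distributions and show that their matching sizes differ. We then bound how much an algorithm explores (Lemma~\ref{lem:explore}), bound how much a fixed explored graph reveals (Lemma~\ref{lem:decay}), and combine the two.

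\subsection{The Input Distribution}

Let $\epsilon:=1/\lceil5/\alpha\rceil$, so that $\alpha/6\le\epsilon\le\alpha/5\le1/15$. Let $d$ be the largest multiple of $1/\epsilon$ with $7d^3\le n$, and put $N:=d^3$ and $t:=\epsilon N$. For large $n$ we have $N\ge n/8$.

\paragraph{The base graph:} Take node sets $L=L_1\cup\dots\cup L_d$ and $R=R_1\cup\dots\cup R_d$, where each \emph{group} $L_i$ or $R_j$ has $d^2$ nodes. For every $i,j$, place an independent uniformly random perfect matching between $L_i$ and $R_j$. The union is a simple $d$-regular graph $H$. The \emph{color} of a pair in $L_i\times R_j$ is $(j-i)\bmod d$. The edges of $H$ of any one color form a perfect matching between $L$ and $R$.

\paragraph{The bits:} Independently of $H$ and of one another, choose:
\begin{itemize}
\item a uniform bit $x_u$ for each node $u$;
\item a set $Z$ of \emph{noisy} nodes, containing each node independently with probability $\epsilon$;
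\item a uniformly random color $c$.
\end{itemize}
For every pair $uv\in L\times R$, let $z_{uv}$ be a fresh uniform bit if $u$ or $v$ is noisy, and $0$ otherwise. The distributions \nodist{} and \yesdist{} differ only in the following definition:
\[
y_{uv}:=
\begin{cases}
x_u+x_v+z_{uv} & \text{in }\nodist,\\
x_u+x_v+z_{uv}+\mathbf 1[uv\text{ has color }c] & \text{in }\yesdist.
\end{cases}
\]
We define $y$ on all pairs so that $(x,y)$ is independent of $H$.

\paragraph{The vertex set:} Each node $u$ gives two \emph{twins} $u^0,u^1$ and a \emph{private} vertex $s_u$. Split each of $L$ and $R$, in a fixed way, into $\epsilon N$ blocks of $1/\epsilon$ nodes. Each block gives one \emph{hub}, and $h_u$ denotes the hub of the block containing $u$. One side of $G$ holds the twins from $L$ and the private vertices and hubs from $R$. The other side holds the rest. Each side also gets $t$ \emph{dummy} vertices.

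This makes $(6+4\epsilon)N\le n$ vertices. We add isolated vertices to reach $n$, and ignore them from now on.

\paragraph{The edge set:} Write $b_u:=u^{x_u}$ and $a_u:=u^{x_u+1}$. The graph $G$ has the following edges:
\begin{itemize}
\item $b_us_u$ and $a_uh_u$, for each node $u$;
\item $u^\sigma v^{\sigma+y_{uv}+1}$, for each $uv\in H$ and $\sigma\in\{0,1\}$;
\item all edges between a dummy vertex and a non-dummy vertex on the other side.
\end{itemize}
Thus $G$ is simple and bipartite.

\paragraph{The adjacency lists:} The list of a dummy vertex has a fixed order. The list of any other vertex consists of named \emph{slots}, each holding one neighbor:
\begin{itemize}
\item It has $t$ \emph{dummy slots}, each holding a fixed dummy vertex.
\item Each of $u^0,u^1,s_u,h_u$ has a \emph{bit slot} for $u$, holding its neighbor along $b_us_u$ or $a_uh_u$. The content is determined by $x_u$.
\item Each twin of $u$ has an \emph{edge slot} for each of the $d$ groups opposite to $u$. The content is determined by the edge $uv$ of $H$ into that group and by $y_{uv}$.
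\end{itemize}
We order the slots of each list uniformly at random, independently of everything else. Let $\pi$ denote all these orders.

\subsection{Basic Properties of the Input Distribution}

The set of slots in each list is fixed, so degrees reveal nothing. A non-dummy list has at least $t$ slots, of which at most $1/\epsilon$ are bit slots and at most $d$ are edge slots.

\begin{lemma}\label{lem:gap}
We always have $\mu(G)\ge2N\ge n/4$. With probability $1-o(1)$, we have $\mu(G)\le(2+8\epsilon)N$ under \nodist{} and $\mu(G)\ge(3-4\epsilon)N$ under \yesdist.
\end{lemma}

\begin{proof}
The $2N$ edges $b_us_u$ form a matching. By Chebyshev's inequality, $|Z|\le4\epsilon N$ with probability $1-o(1)$; assume this holds. An edge $uv\in H$ gives the edges $a_ub_v,\,b_ua_v$ if $y_{uv}=x_u+x_v$, and the edges $a_ua_v,\,b_ub_v$ otherwise.

Under \nodist, the second case requires a noisy endpoint. So all the $b_u$, the $a_u$ with $u\in Z$, the hubs, and the dummies form a vertex cover. Its size is at most $(2+8\epsilon)N$, and no matching is larger.

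Under \yesdist, at least $N-|Z|$ edges $uv\in H$ of color $c$ have no noisy endpoint. They give disjoint edges $a_ua_v$, which we add to the matching $\{b_us_u\}$.
\end{proof}

\subsection{Queried Edges Form Almost a Forest}

Fix a deterministic algorithm that makes at most $Q$ queries. We give it more information than it asks for. To \emph{expose} a slot is to report its name and position, together with $x_u$ for a bit slot of $u$, or with $uv$ and $y_{uv}$ for an edge slot.

We skip queries to dummy lists, to positions out of range, and to exposed positions, since their answers are known. Every other query is a \emph{step}. If fewer than $t/2$ slots of the queried list have been exposed, the step is \emph{light} and exposes the requested slot. Otherwise it is \emph{heavy} and exposes the rest of the list.

The \emph{transcript} is the sequence of all reports so far. The final transcript determines the output. Let $W$ be the set of nodes whose $x$-bits have been reported, and let $F$ be the set of reported edges of $H$.

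\begin{observation}\label{obs:product}
A possible transcript $\tau$, partial or final, occurs if and only if
\begin{enumerate}
\item[(i)] the slots exposed in $\tau$ are at the reported positions,
\item[(ii)] $F(\tau)\subseteq H$, and
\item[(iii)] $x_{W(\tau)}$ and $y_{F(\tau)}$ have the reported values.
\end{enumerate}
These three events are independent, and (i) and (ii) have the same probabilities under \yesdist{} and \nodist.
\end{observation}

\begin{proof}
The conditions are clearly necessary. If they hold, then by induction on the steps the algorithm makes the same queries and receives the same reports as in $\tau$. The three events depend on $\pi$, $H$, and $(x,y)$ respectively. These are independent, and only the law of $(x,y)$ differs between the two distributions.
\end{proof}

In particular, given a transcript, $\pi$ and $H$ remain independent. The unexposed slots of each list are in uniformly random order, and $H$ is conditioned only on containing $F$.

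Suppose that a step on a twin of $u$ adds a new edge $uv$ to $F$. Call this edge a \emph{collision} if $v$ already had an edge in $F$ before the step. Every other new edge attaches a previously isolated node, so the edges of $F$ that are not collisions form a forest. Let $r$ be the number of collisions in steps that begin with $|F|\le d^2/2$.

\begin{lemma}\label{lem:explore}
Let $q:=4Q/t$. Under either distribution, the final transcript satisfies
\[
\E|W|\le q/\epsilon,\qquad \E|F|\le qd,\qquad \E r\le q.
\]
\end{lemma}

\begin{proof}
Let $p_k:=2/t$ if step $k$ is light, and $p_k:=1$ if it is heavy. Each heavy step follows at least $t/2$ light steps on its list and finishes that list. So there are at most $2Q/t$ heavy steps, and $\sum_kp_k\le q$ always.

Condition on the transcript before step $k$, which determines the queried list and $p_k$. In a light step, more than $t/2$ slots of the list are unexposed. Hence in either kind of step, each unexposed slot of the list is exposed with probability at most $p_k$, independently of $H$. The expected increase of $|W|$ is therefore at most $p_k/\epsilon$, and that of $|F|$ is at most $p_kd$.

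For collisions, suppose that $|F|\le d^2/2$ and that the step is on a twin of $u$, say with $u\in L_i$. Let $m_j$ be the number of nodes of $R_j$ that have an edge in $F$, so that $\sum_jm_j\le|F|$. If $F$ contains the edge from $u$ into $R_j$, the slot for $R_j$ adds nothing to $F$. Otherwise, the neighbor of $u$ in $R_j$ is uniform among the nodes of $R_j$ that $F$ does not match to $L_i$, and there are at least $d^2/2$ of these. The expected number of collisions in the step is thus at most
\[
p_k\sum_j\frac{m_j}{d^2/2}\le p_k.
\]
Summing over $k$ gives all three bounds.
\end{proof}

\subsection{Correlation Decay}

The next lemma concerns only the bits $(x,y)$. It involves neither $H$ nor an algorithm.

\begin{lemma}\label{lem:decay}
Fix a set $W$ of nodes and a graph $F\subseteq L\times R$ consisting of a forest and $r$ extra edges. For all $\xi\in\{0,1\}^W$ and $\eta\in\{0,1\}^F$,
\[
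\Pr_{\yesdist}[x_W=\xi,\ y_F=\eta]\ \ge\ \Big(1-\frac{4|W|+10r}{\epsilon d}\Big)\Pr_{\nodist}[x_W=\xi,\ y_F=\eta].
\]
\end{lemma}

\begin{proof}
Let $K_0$ consist of $W$ and the endpoints of the extra edges, so that $|K_0|\le|W|+2r$.

\paragraph{Reducing to paths:} Suppose that a node $v\notin K_0$ has exactly one edge $e$ in $F$. Among the bits $x_W,y_F$, only $y_e$ involves $x_v$. So under both distributions $y_e$ is uniform and independent of the others, and deleting $e$ doubles both probabilities. We may therefore assume that every leaf of the forest is in $K_0$.

A forest has no more nodes of degree at least three than it has leaves. Adding these nodes to $K_0$ gives a set $K$ with $|K|\le2|K_0|$. Cut the forest at $K$ into paths. There are at most $|K|$ of them, since replacing each by one edge gives a forest on $K$. Regard each extra edge as a path of length one. We have now split $F$ into at most $2|W|+5r$ paths, whose ends lie in $K$ and whose interiors are disjoint from $K$ and from each other.

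\paragraph{One path:} Condition on $c$, on $Z\cap K$, and on a value of $x_K$ that extends $\xi$. These have the same law under both distributions. The vectors $y_P$ of the different paths $P$ are now independent, since they involve disjoint interior nodes and disjoint edges.

Let $P$ be a path of length $\ell$ with ends $u,v$. Let $\rho_P$ be the conditional probability that $P$ has no noisy node. It does not depend on $c$, and $\rho_P\le(1-\epsilon)^{\ell-1}$. For any fixed noise, the $\ell-1$ interior $x$-bits make $y_P$ uniform among the $2^{\ell-1}$ vectors with a prescribed sum. Under \nodist{} this sum is
\[
\sum_{e\in P}y_e=x_u+x_v+\sum_{e\in P}z_e,
\]
and under \yesdist{} we add the number of edges of color $c$ in $P$. The term $\sum_{e\in P}z_e$ is $0$ if $P$ has no noisy node, and is uniform otherwise. Hence, under either distribution, the conditional probability that $y_P=\eta_P$ is
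\[
2^{-\ell}(1+\rho_P)\qquad\text{or}\qquad2^{-\ell}(1-\rho_P).
\]
If $P$ has no edge of color $c$, the two distributions give the same value. In any case, the \yes{} value is at least $\max\{0,1-2\rho_P\}$ times the \no{} value, because $1-\rho\ge(1-2\rho)(1+\rho)$.

\paragraph{All paths:} Multiplying over the paths, the conditional \yes{} probability of $y_F=\eta$ is at least
\[
1-2\sum_P\rho_P\cdot\mathbf 1[P\text{ has an edge of color }c]
\]
times the conditional \no{} probability. The latter does not depend on $c$, so we can average this factor over $c$. A path of length $\ell$ has at most $\ell$ colors, so its term in the sum has mean at most
\[
\frac{\ell(1-\epsilon)^{\ell-1}}{d}\ \le\ \frac1d\sum_{i=0}^{\ell-1}(1-\epsilon)^i\ \le\ \frac1{\epsilon d}.
\]
There are at most $2|W|+5r$ paths. Averaging over $Z\cap K$ and $x_K$ finishes the proof.
\end{proof}

\subsection{Indistinguishability of the \yes{} and \no{} Distributions}

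\begin{lemma}\label{lem:tv}
For a deterministic algorithm with at most $Q$ queries, the final transcripts under \yesdist{} and \nodist{} have total variation distance at most $20Q/(\epsilon^3d^4)$.
\end{lemma}

\begin{proof}
If a final transcript $\tau$ has $|F|\le d^2/2$, then $F$ is a forest with $r$ extra edges. By Observation~\ref{obs:product} and Lemma~\ref{lem:decay},
\[
\Pr_{\nodist}[\tau]-\Pr_{\yesdist}[\tau]\ \le\ \frac{4|W|+10r}{\epsilon d}\,\Pr_{\nodist}[\tau].
\]
The total variation distance is the sum over $\tau$ of the positive parts of the left side. By Lemma~\ref{lem:explore} and Markov's inequality, it is at most
\[
\Pr_{\nodist}\big[|F|>d^2/2\big]+\frac{\E_{\nodist}\big[4|W|+10r\big]}{\epsilon d}
\ \le\ \frac{2q}{d}+\frac{4q}{\epsilon^2d}+\frac{10q}{\epsilon d}
\ \le\ \frac{5q}{\epsilon^2d},
\]
where we used $\epsilon\le1/15$. Finally, $q=4Q/(\epsilon d^3)$.
\end{proof}

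\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Every graph in either distribution satisfies the promise. Take an algorithm as in the theorem that makes at most $Q$ queries, and say that it \emph{accepts} if its estimate exceeds $(2+8\epsilon)N$. Since $\alpha\le1/3$ and $\epsilon\le\alpha/5$,
\[
(2/3+\alpha)(3-4\epsilon)\ \ge\ 2+3\alpha-4\epsilon\ >\ 2+8\epsilon.
\]
By Lemma~\ref{lem:gap}, it accepts with probability at least $0.51-o(1)$ under \yesdist{} and at most $0.49+o(1)$ under \nodist. For large $n$, some fixing of its random bits gives a deterministic algorithm whose two acceptance probabilities differ by at least $0.01$. Lemma~\ref{lem:tv} then gives
\[
Q\ \ge\ \frac{\epsilon^3d^4}{2000}\ =\ \Omega(\alpha^3n^{4/3}),
\]
because $\epsilon\ge\alpha/6$ and $d^3\ge n/8$.
\end{proof}

\end{document}
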